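# Finite orbits with one place of bad reduction: a short proof and the sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a function field of degree $D$ over $\mathbb F_p(t)$, and let $\phi\in K(z)$ have at most one place of bad reduction. Fabiani proved that a cycle of $\phi$ in $\mathbb P^1(K)$ has at most $p^D+1$ points, and that a finite orbit has at most $3p^D+6$. We give a short self-contained proof, using one cross-ratio identity for the cycle and one ultrametric triangle for the tail. A further short argument gives the sharp bound $\max(q+1,4)$ for finite orbits, where $\mathbb F_q$ is the constant field of $K$.

## 1. Introduction

Throughout, $K$ is an extension of $\mathbb F_p(t)$ of degree $D$, with full constant field $\mathbb F_q$. Since $\mathbb F_q(t)\subseteq K$, we have $q\le p^D$.

We fix a place $v_0$ of $K$ and a nonconstant map $\phi\in K(z)$ with *good reduction* at every place $v\ne v_0$. This means that for each such $v$ we can write $\phi=[F:G]$, where $F,G$ are binary forms with $v$-integral coefficients whose resultant is a $v$-unit.

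A finite forward orbit in $\mathbb P^1(K)$ consists of a *tail* of $m\ge0$ nonperiodic points, followed by a *cycle* of $n\ge1$ points.

### Previous results

Canci and Paladino [CP1] bounded $m+n$ in terms of $p$, $D$ and the number of bad places. For one bad place their bound is $p^{6D}$. For $K=\mathbb F_p(t)$ and $v_0$ the place at infinity, they improved this in [CP2], for example to $(p+1)(p^2-1)p$ when $p\ge5$. The best bounds I know of are Fabiani's [F, Theorem 1.3]:
$$n\le p^D+1,\qquad m+n\le 3p^D+6 .$$
The first is attained when $q=p^D$.

The only proof I know is the one in [F]. It uses the finiteness of the class group to construct special coordinates over an extension of $K$. It then shows that the points of a cycle are equidistant, by cases according to $n \bmod 4$. For tails it uses a lemma of Troncoso [T] and the three-point lemma of Canci, Troncoso and Vishkautsan [CTV] to produce unit equations. The cases $n\le3$ and $n\ge4$ are treated separately, and the second splits again according to the reduction of the cycle.

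### What is new

The main contribution is a short proof of the following statement, which contains Fabiani's theorem.

**Theorem A.** *Every finite orbit satisfies $n\le q+1$ and $m\le q$. In particular,*
$$n\le p^D+1,\qquad m+n\le 2p^D+1 .$$

The proof takes place in $K$ itself. It uses none of the lemmas or case distinctions listed above. Its only arithmetic inputs are the product formula and the fact that a function without poles is constant. Section 2 recalls the standard facts needed, with proofs, and Section 3 proves the theorem.

The method also determines the shape of an orbit. Call a subset of $\mathbb P^1(K)$ *constant* if some element of $\mathrm{PGL}_2(K)$ maps it into $\mathbb P^1(\mathbb F_q)$. A constant set has at most $q+1$ points.

**Theorem B.** *Every finite orbit with $(m,n)\neq(2,2)$ is constant. Hence*
$$m+n\le\max(q+1,\,4).$$
*For every $K$ and $v_0$, this bound is attained, and there is a map with a nonconstant orbit of type $(m,n)=(2,2)$.*

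Theorem B is proved in Section 4 and is not needed for Theorem A.

### Credit for the ingredients

The logarithmic distance, its basic properties, and the use of cross-ratios of periodic points to produce units are found in Morton and Silverman [MS]. The equidistance of cycles is Fabiani's result [F, Theorem 5.1], for which we give a new proof. Our tail argument extends to all periods an observation of Canci and Paladino about orbits ending in a fixed point [CP1, Lemma 4.1]. Lemma 1 below is an elementary two-point relative of the three-point lemma of [CTV].

## 2. Standard facts

**Divisors.** All divisors omit the place $v_0$. Thus for $f\in K^*$ we put $\operatorname{div}f=\sum_{v\ne v_0}v(f)\,v$, and the product formula reads
$$\deg\operatorname{div}f=-v_0(f)\deg v_0 .$$
We use two consequences.

* **(a)** If $\operatorname{div}f=0$, then $f\in\mathbb F_q^*$. Indeed $v_0(f)=0$ too, so $f$ has no poles.
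* **(b)** If $f\ne0,1$ and $\operatorname{div}f\ge0$, then $\deg\operatorname{div}f=\deg\operatorname{div}(f-1)$. Indeed, either $f$ is constant, or $f$ and $f-1$ have poles of the same order at $v_0$.

**Distances.** Represent points of $\mathbb P^1(K)$ by vectors. For $P=(x,y)$ and $Q=(x',y')$ put $[P,Q]=xy'-x'y$. Given a place $v$, scale the vectors to be *$v$-primitive*, meaning $\min(v(x),v(y))=0$, and set $\delta_v(P,Q)=v([P,Q])$. Put
$$\delta(P,Q)=\sum_{v\ne v_0}\delta_v(P,Q)\,v .$$
This is a divisor when $P\ne Q$, and we read $\delta(P,P)$ as $+\infty$ at every place. Inequalities and minima are taken place by place. We have
$$\delta(P,R)\ge\min\bigl(\delta(P,Q),\delta(Q,R)\bigr),\tag{1}$$
$$\delta(\phi P,\phi Q)\ge\delta(P,Q).\tag{2}$$

Inequality (1) follows from the vector identity $[P,R]\,Q=[Q,R]\,P+[P,Q]\,R$, since a primitive $Q$ has a unit coordinate. It says that at each place, the two smallest values of $\delta_v$ in a triangle are equal.

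For (2), good reduction ensures that $(F,G)$ takes primitive vectors to primitive vectors. Moreover $F(P)G(Q)-G(P)F(Q)$ is a $v$-integral combination of the expressions $(xy')^j-(x'y)^j$, so it is divisible by $[P,Q]$.

Along an orbit $P_i=\phi^i(P_0)$, these inequalities give
$$\delta(P_j,P_{j+ra})\ge\delta(P_i,P_{i+a})\qquad(j\ge i,\ \ a,r\ge1).\tag{3}$$
To see this, go from $P_j$ to $P_{j+ra}$ in $r$ steps of length $a$. Bound each step by (2) and combine the steps by (1).

**Cross-ratios.** The cross-ratio of four distinct points does not depend on how their vectors are scaled. Therefore
$$\operatorname{div}\frac{[P,R][Q,S]}{[P,S][Q,R]}=\delta(P,R)+\delta(Q,S)-\delta(P,S)-\delta(Q,R).\tag{4}$$

## 3. Proof of Theorem A

**Lemma 1.** *Let $\Sigma\subseteq\mathbb P^1(K)$ contain points $U\neq V$ such that $\delta(X,U)=\delta(X,V)$ for all other $X\in\Sigma$. Then $\Sigma$ is constant.*

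*Proof.* We may assume that $\Sigma$ has a third point $Y$. The Möbius transformation
$$X\longmapsto \frac{[X,U][Y,V]}{[X,V][Y,U]}$$
sends $U$ to $0$ and $V$ to $\infty$. By (4) and (a), it sends the rest of $\Sigma$ into $\mathbb F_q^*$. ∎

### The cycle

Let $P_0,\dots,P_{n-1}$ be a cycle with $n\ge2$, with indices taken modulo $n$. Applying (2) around the cycle shows that $\delta(P_i,P_{i+k})$ does not depend on $i$. Put
$$E_k=\delta(P_0,P_k)-\delta(P_0,P_1)\qquad(1\le k\le n-1).$$
Then $E_1=E_{n-1}=0$, and $E_k\ge0$ by (3).

For $2\le k\le n-2$, define $f$ by the first formula below. The Plücker identity gives the second:
$$f=\frac{[P_0,P_k]\,[P_1,P_{k+1}]}{[P_0,P_1]\,[P_k,P_{k+1}]},\qquad 
f-1=\frac{[P_0,P_{k+1}]\,[P_1,P_k]}{[P_0,P_1]\,[P_k,P_{k+1}]} .$$
By (4), their divisors are $2E_k$ and $E_{k+1}+E_{k-1}$. So (b) gives
$$2\deg E_k=\deg E_{k+1}+\deg E_{k-1}.$$
Thus $\deg E_1,\dots,\deg E_{n-1}$ is an arithmetic progression that begins and ends with $0$. Each $E_k$ is therefore an effective divisor of degree $0$, so $E_k=0$.

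Hence $\delta$ takes the same value on all pairs of distinct points of the cycle. By Lemma 1 the cycle is constant, and $n\le q+1$.

### The tail

Now let $P_i=\phi^i(P_0)$ be a finite orbit with tail $\mathcal T=\{P_0,\dots,P_{m-1}\}$, where $m\ge1$. Put
$$U=P_{m-1},\qquad V=P_{m-1+n}.$$
The point $V$ lies on the cycle, so $V\ne U$ and $V=P_{m-1+na}$ for every $a\ge1$. Inequality (3), with $j=m-1$ and $r=n$, gives
$$\delta(P_i,P_{i+a})\le\delta(U,V)\qquad(i<m-1,\ \ a\ge1).\tag{5}$$
In particular, $\delta(U,V)$ is the largest of the three values in the triangle $P_i,U,V$. The other two are therefore equal:
$$\delta(P_i,U)=\delta(P_i,V)\qquad(i<m-1).\tag{6}$$
By Lemma 1 the set $\mathcal T\cup\{V\}$ is constant, so $m\le q$. This proves Theorem A. ∎

Every residue field of $K$ contains $\mathbb F_q$. So Theorem A also implies the bounds in terms of residue fields in [F, Corollary 5.4 and Theorem 6.6].

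## 4. The sharp bound

We now prove Theorem B, using two observations.

**Four points.** Four distinct points $P,Q,R,S$ have three *pairing sums*,
$$\delta(P,Q)+\delta(R,S),\qquad \delta(P,R)+\delta(Q,S),\qquad \delta(P,S)+\delta(Q,R).$$
If two of them agree, then a cross-ratio lies in $\mathbb F_q^*$ by (4) and (a), so the four points form a constant set. Conversely, all cross-ratios of a constant set lie in $\mathbb F_q^*$, so all three sums agree.

**Gluing.** If two constant sets share three points, their union is constant. Indeed, $\mathrm{PGL}_2(\mathbb F_q)$ is triply transitive on $\mathbb P^1(\mathbb F_q)$. So the unique Möbius transformation taking the three common points to $0,1,\infty$ maps both sets into $\mathbb P^1(\mathbb F_q)$.

Keep the notation of the tail argument, and let $\mathcal C$ be the cycle. We know that $\mathcal C$ and $\mathcal T\cup\{V\}$ are constant. This settles the cases $m=0$ and $n=1$. The case $(m,n)=(1,2)$ is trivial, since any three points form a constant set. Two cases remain.

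### The case $n\ge3$, $m\ge1$

Let $\Gamma$ be the common value of $\delta$ on pairs of distinct points of $\mathcal C$, and put $\Delta=\delta(U,V)$. Let $X\in\mathcal C\setminus\{V\}$. Since $\phi U=\phi V$, inequality (2) gives
$$\delta(X,U)\le\delta(\phi X,\phi V)=\Gamma=\delta(X,V).$$
The triangle $X,U,V$ then shows that $\delta(X,U)=\min(\Gamma,\Delta)$.

Choose distinct $X,Y\in\mathcal C\setminus\{V\}$. Two pairing sums of $\{X,Y,U,V\}$ equal $\Gamma+\min(\Gamma,\Delta)$, so this set is constant. By gluing, $\mathcal C\cup\{U\}$ is constant, and we are done if $m=1$. The third pairing sum, $\Gamma+\Delta$, equals the other two, so $\delta(X,U)=\Delta$.

Suppose $m\ge2$. By (5), both $\delta(P_0,X)$ and $\delta(P_0,U)$ are at most $\Delta=\delta(X,U)$. They are therefore equal, and by (6) they also equal $\delta(P_0,V)$. Hence
$$\delta(P_0,X)+\delta(U,V)=\delta(P_0,V)+\delta(X,U),$$
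so $\{P_0,U,V,X\}$ is constant. Gluing it to $\mathcal C\cup\{U\}$, and then to $\mathcal T\cup\{V\}$, shows that the orbit is constant.

### The case $n=2$, $m\ge3$

The orbit ends with
$$A\mapsto B\mapsto U\mapsto W\mapsto V\mapsto W .$$
We claim that
$$\delta(A,W)=\delta(A,B),\qquad \delta(U,W)=\delta(B,U).\tag{7}$$
Given (7), two pairing sums of $\{A,B,U,W\}$ agree. Gluing this set to $\mathcal T\cup\{V\}$ then shows that the orbit is constant.

In both parts of (7), the inequality $\ge$ follows from (3). For the reverse inequality in the first part, (2) gives
$$\delta(A,W)\le\delta(B,V)\le\delta(U,W)\le\delta(W,V).$$
Applying (1) along the path $A,W,V,B$ yields $\delta(A,B)\ge\delta(A,W)$.

For the second part, fix $v\ne v_0$, put $r=\delta_v(B,U)$, and suppose that $\delta_v(U,W)>r$. Then $\delta_v(U,V)>r$ by (3), while $\delta_v(B,V)=r$ by (6). The set $\{A,B,U,V\}$ is constant, so
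$$\delta_v(A,B)+\delta_v(U,V)=\delta_v(A,U)+\delta_v(B,V).$$
Hence $\delta_v(A,U)>\delta_v(A,B)$, and the triangle $A,B,U$ forces $\delta_v(A,B)=r$. By (2), $\delta_v(B,W)\ge\delta_v(A,U)>r$. Together with $\delta_v(U,W)>r$ and (1), this gives $\delta_v(B,U)>r$, a contradiction. This proves (7).

### Sharpness

Cycles of length $q+1$ exist, as observed in [F]. Here is a quick construction. Multiplication by a generator of $\mathbb F_{q^2}^*$ cyclically permutes the $\mathbb F_q$-lines in $\mathbb F_{q^2}$. It thus defines an element $\gamma\in\mathrm{PGL}_2(\mathbb F_q)$ that cyclically permutes $\mathbb P^1(\mathbb F_q)$. The map $\gamma(z^q)$ has degree $q$, good reduction everywhere, and $\mathbb P^1(\mathbb F_q)$ as a cycle.

For the exceptional type, use Riemann–Roch to choose a nonconstant $s\in K$ whose only pole is $v_0$. Put
$$\phi(z)=\frac{(z-1)^3(z-s)}{z^2(z-1)(z-s)+1}.$$
The numerator and denominator are monic quartics, with coefficients integral away from $v_0$. The denominator equals $1$ at each root of the numerator, so the resultant is $1$. Hence $\phi$ has good reduction away from $v_0$. It has the orbit
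$$\infty\mapsto1\mapsto0\mapsto s\mapsto0,$$
of type $(2,2)$. This orbit is not constant, because $s\notin\mathbb F_q$. The proof of Theorem B is complete. ∎

## 5. A bound in terms of the degree

Let $d=\deg\phi$. Fabiani [F, §7] also shows that a finite orbit has at most $6d^3+3$ points, unless one of $\phi,\phi^2,\phi^3$ is defined over a finite field after a change of coordinates. Theorem B improves this.

**Corollary.** *If $d\ge2$ and $\phi$ has a finite orbit in $\mathbb P^1(K)$ with more than $2d$ points, then $\phi$ is $\mathrm{PGL}_2(K)$-conjugate to a map defined over $\mathbb F_q$.*

*Proof.* The orbit has at least five points. By Theorem B, after conjugation it lies in $\mathbb P^1(\mathbb F_q)$.

Write $\phi=[F:G]$ with $F,G$ coprime and one coefficient equal to $1$. Let $F^\sigma,G^\sigma$ be obtained by raising all coefficients to the $q$-th power. The form $FG^\sigma-F^\sigma G$ has degree $2d$. It vanishes at each point of the orbit, because both the point and its image are $\mathbb F_q$-rational. So it is zero, and coprimality gives $(F^\sigma,G^\sigma)=c\,(F,G)$ for some $c\in K^*$. The coefficient equal to $1$ forces $c=1$, so all coefficients lie in $\mathbb F_q$. ∎

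## References

[CP1] J. K. Canci and L. Paladino, *Preperiodic points for rational functions defined over a global field in terms of good reduction*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1403.2293.

[CP2] J. K. Canci and L. Paladino, *On preperiodic points of rational functions defined over $\mathbb F_p(t)$*, arXiv:1601.07293 (2016).

[CTV] J. K. Canci, S. Troncoso and S. Vishkautsan, *Scarcity of finite orbits for rational functions over a number field*, Acta Arith. 190 (2019); arXiv:1711.04649.

[F] S. Fabiani, *Cycles for rational maps over global function fields with one prime of bad reduction*, arXiv:2010.03474 (2020).

[MS] P. Morton and J. H. Silverman, *Periodic points, multiplicities, and dynamical units*, J. Reine Angew. Math. 461 (1995), 81–122.

[T] S. Troncoso, *Bounds for preperiodic points for maps with good reduction*, J. Number Theory 181 (2017); arXiv:1608.05849.
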